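\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SF}{\mathbb{S}}
\newcommand{\We}{W_{\mathrm{eff}}}

\begin{document}

\title[A comparison principle without monotonicity]{A comparison principle for vector valued minimizers without monotonicity, and the optimal condition for dead cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the energy and the modulus of vector valued minimizers of a semilinear elliptic energy whose potential is merely nonnegative, bounded and lower semicontinuous. If $w$ is a radial lower bound of the potential, and $\omega$ measures its lack of monotonicity on rays, the comparison function is the one dimensional profile of the effective potential $w^2/(w+\omega)$. It follows that dead cores appear when $\int_0\sqrt{w+\omega}/w<\infty$. In the vector case this condition is optimal for every pair $(w,\omega)$, and the integral gives the critical radius up to a dimensional factor. Under the monotonicity assumptions of Smyrnelis, we find the best value of this factor.

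\medskip
\noindent\textbf{MSC2020}: Primary 35B51, 35J50; Secondary 35R35.
\textbf{Keywords}: comparison principle, dead core, vector valued minimizer, nonmonotone potential.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with upper bounds for \emph{vector valued minimizers} of
\begin{equation}\label{ene}
E_D(v):=\int_D e(v),\quad e(v):=\frac12|\nabla v|^2+W(v),\quad v\in W^{1,2}(D;\R^m),\ D\subset\R^n,
\end{equation}
where $n,m\geq1$, and $W\geq0$ is a lower semicontinuous potential vanishing at the origin. We are interested in particular in \emph{dead cores}, the open sets on which a minimizer is identically zero.

For the scalar equation $\Delta u=W'(u)$ with $W$ convex, dead cores are governed by the convergence of $\int_0 W^{-1/2}$ (cf. \cite{benilan,vaz,pucci}). For systems, the usual approach is to derive a differential inequality for $|u|^2$ from a lower bound on the radial derivative of $W$. We refer to \cite{book} for nondegenerate minima, and to \cite{agz} for subquadratic ones. Monotonicity of $W$ on rays is also the basis of the variational maximum principle of \cite{af}. Free boundaries of scalar problems with highly oscillating terms are studied in \cite{aks}.

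The closest result to ours is due to Smyrnelis \cite{smy}. He assumes that, for $|p|\leq q$,
\begin{itemize}
\item[($m1$)] $W(p)\geq w(|p|)$, with $w\geq0$ nondecreasing and lower semicontinuous,
\item[($m2$)] $W(p)-w(|p|)$ is nondecreasing on each ray from the origin,
\end{itemize}
and he proves that in a ball of radius $R$, the modulus of a minimizer lies below the largest scalar minimizer $\overline\Psi_R$ with potential $w$ and boundary value $q$ \cite[Theorem 2.2]{smy}. He deduces that a dead core exists when $R\geq(4n+\sqrt2)\int_0^q(2w)^{-1/2}$ \cite[Theorem 2.4 and Lemma 3.4]{smy}.

Condition $(m2)$ is again a lower bound on the radial derivative of $W$, and an arbitrarily small uniform perturbation can destroy it. It excludes $W(p)=|p|(2+\sin|p|^{-1})$. It may also give no information for monotone potentials. For $m\geq2$, the potential $W(p)=\exp\lceil \ln|p|+p_1/|p|\rceil$ is nondecreasing on rays and comparable to $|p|$, yet $(m1)$-$(m2)$ hold only with $w\equiv0$.

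Our purpose is to remove $(m2)$. We measure the lack of monotonicity of $W$ by a function $\omega$ (cf. $\mathbf{H_2}$ below), and we show in Theorem \ref{th1} that the decay of minimizers is controlled by the \emph{effective potential}
\begin{equation}\label{weff}
\We:=\frac{w^2}{w+\omega}.
\end{equation}
When $W$ is nondecreasing on rays, or when it is only comparable to $w(|p|)$, we recover the bound of \cite{smy} up to constants (Theorem \ref{th2}). In general, dead cores exist as soon as
\begin{equation}\label{crit}
\int_0^q\frac{\sqrt{w(s)+\omega(s)}}{w(s)}\,\dd s<\infty,
\end{equation}
and for $m\geq2$ there is no pair $(w,\omega)$ for which \eqref{crit} can be weakened (Theorem \ref{th3}). For instance, every bounded potential with $W(p)\geq|p|^a$, $a<1$, produces dead cores. For $a=1$, this statement is true in the scalar case and false in the vector case, where a minimizer can follow a spiral valley of $W$.

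Finally, when $(m2)$ does hold, we show that the theorem of \cite{smy} does not require $w$ to be monotone. For monotone $w$, we replace $4n+\sqrt2$ by the best constant (Theorem \ref{th4}).

\section{Main results}

Let $\overline{B_q}$ be the closed ball of $\R^m$ with center $0$ and radius $q>0$. Throughout the paper,
\begin{itemize}
\item[$\mathbf{H_1}$] $W:\overline{B_q}\to[0,\infty)$ is bounded and lower semicontinuous, and $W(0)=0$,
\item[$\mathbf{H_2}$] $w,\omega:[0,q]\to[0,\infty)$ are nondecreasing, lower semicontinuous functions vanishing at $0$, such that for all $p\in\overline{B_q}$ and $\tau\in[0,1]$,
\[
W(p)\geq w(|p|),\qquad W(\tau p)\leq W(p)+\omega(\tau|p|).
\]
\end{itemize}
Hypothesis $\mathbf{H_2}$ puts no restriction on $W$, since one can always take $w(s)=\min_{|p|\geq s}W(p)$, and $\omega=\sup W$ on $(0,q]$. One can take $\omega=0$ exactly when $W$ is nondecreasing on rays. Also, $\mathbf{H_2}$ holds whenever
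\begin{equation}\label{two}
w(|p|)\leq W(p)\leq w(|p|)+\omega(|p|).
\end{equation}

As in \cite{smy}, a \emph{local minimizer} in an open set $\Omega\subset\R^n$ is a map $u\in W^{1,2}_{\mathrm{loc}}(\Omega;\overline{B_q})$ such that $E_D(u)\leq E_D(v)$, for every Lipschitz open set $D\subset\subset\Omega$, and every $v\in W^{1,2}(D;\overline{B_q})$ equal to $u$ on $\partial D$.

We define $\We$ by \eqref{weff}, with $\We=0$ where $w=0$, and we set
\[
L(s):=\int_s^q\frac{\dd\tau}{\sqrt{2\We(\tau)}}\in[0,\infty],\qquad \beta(t):=\min\{s\in[0,q]:L(s)\leq t\},\quad t\geq0.
\]
The function $\beta$ is our comparison function. It is the modulus of an actual minimizer:

\begin{proposition}\label{prop1}
The function $\beta$ is Lipschitz, $\beta(0)=q$, and $\beta'=-\sqrt{2\We(\beta)}$ a.e. If $m\geq2$, then for every pair $(w,\omega)$ there exist a potential $W$ satisfying $\mathbf{H_1}$ and \eqref{two}, and a local minimizer $u$ in $\{x\in\R^n:x_1>0\}$, such that $|u(x)|=\beta(x_1)$.
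\end{proposition}

Our main result is the following estimate, valid for every potential.

\begin{theorem}\label{th1}
There exist constants $C_0,C\geq1$, depending only on $n$, with the following property. Assume $\mathbf{H_1}$-$\mathbf{H_2}$, let $u$ be a local minimizer in $\Omega\supset B_R(x_0)$, and set
\[
s:=\beta(R/C_0),\qquad\Theta:=s^2+R\int_0^s\sqrt{\omega(\tau)}\,\dd\tau .
\]
Then
\begin{equation}\label{enb}
E_{B_{R/2}(x_0)}(u)\leq C\,\Theta\,R^{n-2},
\end{equation}
\begin{equation}\label{ptb}
|u(x_0)|\leq C\sqrt\Theta\,\ln\Big(e+R\sqrt{\omega(q)/\Theta}\Big),
\end{equation}
where the right hand side of \eqref{ptb} is $0$ if $\Theta=0$.
\end{theorem}

In two important cases the estimate takes a simpler form. We denote by $\beta_0$ the comparison function of the pair $(w,0)$, so that $\beta_0'=-\sqrt{2w(\beta_0)}$. No doubling condition on $w$ is needed.

\begin{theorem}\label{th2}
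Assume $\mathbf{H_1}$-$\mathbf{H_2}$, and one of the following conditions:
\begin{itemize}
\item[(a)] $W$ is nondecreasing on each ray from the origin,
\item[(b)] $w(|p|)\leq W(p)\leq\Lambda w(|p|)$ in $\overline{B_q}$, for some $\Lambda\geq1$.
\end{itemize}
Then every local minimizer in $\Omega\supset B_R(x_0)$ satisfies
\begin{equation}\label{clean}
|u(x_0)|\leq C\beta_0(R/C),
\end{equation}
with $C=C(n)$ in case (a), and $C=C(n,\Lambda)$ in case (b).
\end{theorem}

\begin{remark}
Let $\overline\Psi_R$ be the comparison function of \cite{smy} for $w$. Applying \cite[Theorem 2.2]{smy} to the rotations and translations of the minimizer of Proposition \ref{prop1} (with $\omega=0$), we get $\beta_0(R-|x|)\leq\overline\Psi_R(x)$. Thus \eqref{clean} gives
\[
|u(x)|\leq C\,\overline\Psi_{R/C}\big((x-x_0)/C\big)\quad\text{in }B_R(x_0).
\]
One cannot take $C=1$. Indeed, (a) and (b) hold when $W$ is the characteristic function of $\{p\neq0\}$, and $w(s)=(1+s/q)/2$ on $(0,q]$. Constant maps of modulus $q$ are then minimizers in small balls (cf. the proof of Theorem \ref{th4}), while $\overline\Psi_R\not\equiv q$.
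\end{remark}

\begin{remark}\label{rem2}
For general potentials the bound $|u(x_0)|\leq C\beta(R/C)$ is false, even with $C$ depending on $W$ (cf. Lemma \ref{lemex}). Hence some correction, as in \eqref{ptb}, is necessary. We do not know whether \eqref{ptb} is optimal when $\Theta>0$. The next theorem shows that, up to the value of $C_0$, it is optimal as a condition for the vanishing of $u$.
\end{remark}

\begin{theorem}\label{th3}
Assume $\mathbf{H_1}$-$\mathbf{H_2}$ with $w>0$ on $(0,q]$, and let
\[
I_q:=L(0)=\int_0^q\frac{\sqrt{w(s)+\omega(s)}}{\sqrt2\,w(s)}\,\dd s\in(0,\infty].
\]
\begin{itemize}
\item[(i)] If $I_q<\infty$, every local minimizer vanishes at the points $x\in\Omega$ such that $d(x,\partial\Omega)\geq C_0I_q$, where $C_0=C_0(n)$.
\item[(ii)] If $m\geq2$, there exist a potential satisfying $\mathbf{H_1}$-$\mathbf{H_2}$ with the same pair $(w,\omega)$, and a local minimizer in a half-space $\Omega$, such that $u(x)\neq0$ whenever $d(x,\partial\Omega)<I_q$. If $I_q=\infty$, this minimizer vanishes nowhere.
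\end{itemize}
\end{theorem}

For example, if $0\leq b\leq a$ and $m\geq2$, the bounds $c|p|^a\leq W(p)\leq C|p|^b$ (for $p\neq0$) guarantee dead cores if and only if $a<1+b/2$.

Under $(m2)$, the estimates can be made exact. Let
\[
c_n:=n\Big(\frac n2\Big)^{\frac1{n-2}}\ \text{ for }n\neq2,\qquad c_2:=2\sqrt e.
\]
Thus $c_1=2$, $c_3=9/2$, and $c_n/n\to1$ as $n\to\infty$.

\begin{theorem}\label{th4}
Assume $\mathbf{H_1}$. Let $V:[0,q]\to[0,\infty)$ be bounded and lower semicontinuous, with $V(0)=0$, and suppose that $W(p)-V(|p|)$ is nondecreasing on each ray from the origin. Let $u$ be a local minimizer in $\Omega\supset\overline{B_R(x_0)}$.
\begin{itemize}
\item[(i)] The functional $J(h):=\int_{B_R}[\frac12|\nabla h|^2+V(h)]$ has a largest minimizer $\overline\Psi_R$ in $A_R:=\{h\in W^{1,2}(B_R;[0,q]):h=q\text{ on }\partial B_R\}$. It is radial and nondecreasing in $|x|$, and $|u(x)|\leq\overline\Psi_R(x-x_0)$ in $B_R(x_0)$.
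\item[(ii)] Suppose in addition that $V$ is nondecreasing, that $I:=\int_0^q(2V)^{-1/2}<\infty$, and that $R>c_nI$. Then there is $a\in(nI,R)$ such that $a^{n-1}\int_a^Rr^{1-n}\dd r=I$. We have $u=0$ in $B_a(x_0)$, and
\[
\int_0^{|u(x)|}\frac{\dd s}{\sqrt{2V(s)}}\leq a^{n-1}\int_a^{|x-x_0|}r^{1-n}\dd r\quad\text{for }a\leq|x-x_0|\leq R.
\]
In particular, $u(x)=0$ if $d(x,\partial\Omega)>c_nI$. The constant $c_n$ is the best possible, for all $n$ and $m$.
\end{itemize}
\end{theorem}

For nondecreasing $V$, part (i) is \cite[Theorem 2.2]{smy}. The nonmonotone case allows us to settle the scalar problem, which was left aside in Theorem \ref{th3} (ii).

\begin{proposition}\label{prop2}
Let $m=1$, and assume $\mathbf{H_1}$ with $W(p)>0$ for $p\neq0$. There exists $R>0$ such that every local minimizer in $B_R(x_0)$ vanishes at $x_0$, if and only if
\begin{equation}\label{scal}
\int_{-q}^q\frac{\dd p}{\sqrt{W(p)}}<\infty\quad\text{and}\quad\kappa:=\sup_{p\neq0}\frac1{W(p)}\Big|\int_0^p\sqrt{2W}\Big|<\infty.
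\end{equation}
\end{proposition}

The rest of the paper is organized as follows. Section \ref{sec3} contains the proofs of the above results, except for an energy decay lemma on which Theorem \ref{th1} rests. This lemma is the main step, and Section \ref{sec4} is devoted to it.

\section{Proofs of Propositions \ref{prop1} and \ref{prop2}, and Theorems \ref{th1}--\ref{th4}}\label{sec3}

Unless otherwise stated, $C$ denotes constants depending only on $n$. We write $|x|_\infty:=\max_j|x_j|$ and $Q_r(y):=\{x:|x-y|_\infty<r\}$.

We use two facts from \cite[Lemmas 4.1 and 4.2]{smy}, which only require $\mathbf{H_1}$. Local minimizers are continuous, and they satisfy the Pohozaev identity
\begin{equation}\label{poz}
\int_{B_r}\Big(\frac{n-2}2|\nabla u|^2+nW(u)\Big)=r\int_{\partial B_r}\big(e(u)-|\partial_\nu u|^2\big)
\end{equation}
for a.e. $r$ such that $\overline{B_r}\subset\Omega$, where $\partial_\nu$ is the radial derivative. Hence $\mathcal E(r):=r^{2-n}E_{B_r}(u)$ satisfies
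\begin{equation}\label{mono}
\mathcal E'(r)=r^{2-n}\int_{\partial B_r}|\partial_\nu u|^2+2r^{1-n}\int_{B_r}W(u)\geq0 .
\end{equation}

We also modify maps in polar form, as in \cite{af,smy}. Let $v$ and $\tilde\rho$ be of class $W^{1,2}$, with $0\leq\tilde\rho\leq\rho:=|v|$, and let $\tilde v:=\tilde\rho\,v/\rho$ (with $\tilde v=0$ where $v=0$). Then $\tilde v\in W^{1,2}$, since $(p,k)\mapsto\min(|p|,k^+)p/|p|$ is Lipschitz. The identity $|\nabla v|^2=|\nabla\rho|^2+\rho^2|\nabla(v/\rho)|^2$ on $\{\rho>0\}$ gives
\begin{equation}\label{polar}
|\nabla\tilde v|^2-|\nabla\tilde\rho|^2\leq|\nabla v|^2-|\nabla\rho|^2\quad\text{a.e.}
\end{equation}

Our examples rely on the classical calibration argument. Suppose that $\Phi:\overline{B_q}\to\R$ is Lipschitz, and that
\begin{equation}\label{cal}
|\partial_1(\Phi(v))|\leq\sqrt{2W(v)}\,|\partial_1v|\quad\text{a.e., for every Sobolev map $v$ into $\overline{B_q}$.}
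\end{equation}
Then $e(v)\geq-\partial_1(\Phi(v))$, and the integral of the right hand side depends only on the trace of $v$. So every map satisfying $e(u)=-\partial_1(\Phi(u))$ is a local minimizer.

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $s_0:=\max\{s:w(s)=0\}$. If $s_0=q$, then $\beta\equiv q$, and we take $W=0$ and $u$ constant. Let $s_0<q$. Then $L=\infty$ on $[0,s_0)$, and $L$ is locally Lipschitz on $(s_0,q]$, with $L'\leq-(2w(q))^{-1/2}$. Thus $\beta=L^{-1}$ on $[0,L(s_0))$, and $\beta=s_0$ afterwards. The first assertion follows.

For $r\in(s_0,q]$, consider the spiral
\[
\Gamma(r):=r(\cos\vartheta(r),\sin\vartheta(r),0,\ldots,0),\qquad\vartheta(r):=\int_r^q\sqrt{\frac{\omega(\tau)}{w(\tau)}}\,\frac{\dd\tau}\tau .
\]
It is locally Lipschitz, and $|\Gamma'|^2=(w+\omega)/w$ a.e. The set $Z:=\{|p|\leq s_0\}\cup\Gamma((s_0,q])$ is closed. We set $W(p):=w(|p|)$ on $Z$, and $W(p):=(w+\omega)(|p|)$ elsewhere. Then $\mathbf{H_1}$ and \eqref{two} hold.

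Let us check \eqref{cal} for $\Phi(p):=\int_{s_0}^{\max(|p|,s_0)}\sqrt{2(w+\omega)}$. It is clear on $\{v\notin Z\}$ and on $\{|v|\leq s_0\}$. On the remaining set we have $v=\Gamma(|v|)$. Thus $|\partial_1v|=\sqrt{(w+\omega)/w}\,\big|\partial_1|v|\big|$ a.e. there, and \eqref{cal} is an equality.

Let $U(t):=\Gamma(\beta(t))$ for $t<L(s_0)$. Then $|U'|^2=2w(\beta)$, so $U$ is Lipschitz. If $L(s_0)<\infty$, we extend it continuously by a constant. The map $u(x):=U(x_1)$ satisfies $e(u)=2w(\beta(x_1))=-\partial_1(\Phi(u))$, hence it is a local minimizer.
\end{proof}

The following lemma is proved in Section \ref{sec4}.

\begin{lemma}\label{key}
For every $\eta>0$, there exist $\alpha\in(0,\frac12]$ and $\epsilon\in(0,1)$, depending only on $n$ and $\eta$, with the following property. Assume $\mathbf{H_1}$-$\mathbf{H_2}$, and set
\[
\ell(\lambda):=\int_0^q\frac{\lambda^\alpha\sqrt{\lambda+\omega(\tau)}}{(\lambda+w(\tau))^{1+\alpha}}\,\dd\tau,\qquad\lambda>0.
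\]
If $u$ is a local minimizer in $\Omega\supset\overline{Q_{2r}(y)}$, and $\ell(\lambda)\leq\epsilon r$, then
\[
E_{Q_{2r}(y)}(u)\leq\lambda r^n\quad\Longrightarrow\quad E_{Q_r(y)}(u)\leq\eta\lambda r^n.
\]
\end{lemma}

We iterate it along dyadic levels of the energy density, in the spirit of the local energy methods for dead cores (cf. \cite{dv}).

\begin{proof}[Proof of Theorem \ref{th1}]
Let $x_0=0$ and $\rho:=|u|$. We take $\alpha$ and $\epsilon$ from Lemma \ref{key} with $\eta=8^{-n}/2$. The constant $C_0\geq1$ is chosen in Step 1.

\emph{Step 1: the scales.} Let $h>C_0^2\Theta/R^2$. The function $\mu\mapsto\sqrt{\mu+\omega}/\mu$ is decreasing, and $L(s)\leq R/C_0$. Therefore
\begin{equation}\label{T}
T:=\int_0^q\frac{\sqrt{h+w+\omega}}{h+w}\leq\sqrt2L(s)+\frac s{\sqrt h}+\frac1h\int_0^s\sqrt\omega\leq\frac{4R}{C_0}.
\end{equation}
Let $\lambda_k:=2^kh$ for $k\geq0$, and $\mu:=h+w$. Since $\lambda_k+w\geq\max(\lambda_k,\mu)$, we have
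\[
\frac{\lambda_k^\alpha\sqrt{\lambda_k+\omega}}{(\lambda_k+w)^{1+\alpha}}\leq\min\Big\{\Big(\frac{\lambda_k}\mu\Big)^\alpha,\Big(\frac\mu{\lambda_k}\Big)^{1/2}\Big\}\frac{\sqrt{\mu+\omega}}\mu .
\]
Summing two geometric series, we get $\sum_k\ell(\lambda_k)\leq CT$. Set
\[
r_k:=\epsilon^{-1}\ell(\lambda_k)+2^{-k/(2n)}R/C_0 .
\]
Then $\sum_kr_k\leq CR/C_0$ with $C$ independent of $C_0$, and we fix $C_0$ so that $2\sqrt n\sum_kr_k\leq R/2$. Since $\frac12\ell(\lambda)\leq\ell(2\lambda)\leq2\ell(\lambda)$, we also have $\frac12r_k\leq r_{k+1}\leq2r_k$.

\emph{Step 2: the energy.} We claim that $E_{Q_{2r_0}(y_0)}(u)\leq hr_0^n$ for all $y_0\in B_{R/2}$. If this fails for some $y_0$, we construct points $y_k$ with $|y_{k+1}-y_k|_\infty\leq2r_k$ and
\begin{equation}\label{pick}
E_{Q_{2r_k}(y_k)}(u)>\lambda_kr_k^n .
\end{equation}
All such cubes lie in the compact set $\overline{B_{R/2}(y_0)}\subset\Omega$. Given $y_k$, we divide $Q_{2r_k}(y_k)$ into $4^n$ cubes of side $r_k$. The center $y_{k+1}$ of one of them satisfies
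\[
E_{Q_{r_{k+1}}(y_{k+1})}(u)>4^{-n}\lambda_kr_k^n\geq\eta\lambda_{k+1}r_{k+1}^n,
\]
so Lemma \ref{key} gives \eqref{pick} for $k+1$. But $\lambda_kr_k^n\geq2^{k/2}h(R/C_0)^n\to\infty$, while $u$ has finite energy on compact sets. This proves the claim, and a covering gives $E_{B_{R/2}}(u)\leq ChR^n$.

In particular, $w(\rho)\leq Ch$ on at least half of $B_{R/2}$. At such points, \eqref{T} gives
\[
\frac{\rho}{\sqrt{(1+C)h}}\leq\int_0^\rho\frac{1}{\sqrt{h+w}}\leq T\leq4R.
\]
By the Poincar\'e inequality, $\fint_{B_{R/2}}\rho\leq CR\sqrt h$. Letting $h\downarrow C_0^2\Theta/R^2$, we obtain \eqref{enb}, and
\begin{equation}\label{mean}
M(R/2)\leq C\sqrt\Theta,\qquad\text{where }M(r):=\fint_{B_r}\rho .
\end{equation}

\emph{Step 3: the modulus.} We have $M(0^+)=|u(0)|$, and for a.e. $r\in(0,R/2)$,
\[
M'(r)=\frac nr\Big(\fint_{\partial B_r}\rho-M(r)\Big)=\frac1r\fint_{B_r}x\cdot\nabla\rho .
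\]
The second expression, together with \eqref{mono} and \eqref{enb}, gives
\begin{equation}\label{Mp}
|M'(r)|\leq C\sqrt{\mathcal E(r)}/r\leq C\sqrt\Theta/r .
\end{equation}
Next, let $H\geq0$ be the harmonic function in $B_r$ equal to $\rho$ on $\partial B_r$. We compare $u$ with $\min(\rho,H)u/\rho$. By \eqref{polar} and $\mathbf{H_2}$,
\[
\int_{B_r}|\nabla(\rho-H)^+|^2=\int_{\{\rho>H\}}\big(|\nabla\rho|^2-|\nabla H|^2\big)\leq2\omega(q)|B_r| .
\]
The Poincar\'e inequality and the mean value property yield $M(r)\leq\fint_{\partial B_r}\rho+Cr\sqrt{\omega(q)}$, that is, $M'(r)\geq-C\sqrt{\omega(q)}$. Consequently
\[
|u(0)|\leq M(R/2)+C\int_0^{R/2}\min\big\{\sqrt{\omega(q)},\sqrt\Theta/r\big\}\dd r,
\]
and \eqref{ptb} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Case (a) is \eqref{ptb} with $\omega=0$. In case (b), we take $\omega=(\Lambda-1)w$ and keep the previous notation. Then $\We=w/\Lambda$, and $\beta(t)=\beta_0(t/\sqrt\Lambda)$. Let $s':=\beta(R/(2C_0))\geq s$. On $[R/(2C_0),R/C_0]$ we have $|\beta'|\geq\sqrt{2w(s)/\Lambda}$, hence $R\sqrt{\omega(s)}\leq C\Lambda s'$, and $\Theta\leq C\Lambda s'^2$. So it suffices to prove that $|u(0)|\leq C(n,\Lambda)\sqrt\Theta$.

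Let $r\leq R/4$. By the inequalities of Poincar\'e and Chebyshev, $u$ takes in $B_r$ a value $p$ such that
\[
|B_r|W(p)\leq3\int_{B_r}W(u),\qquad\int_{B_r}|u-p|^2\leq Cr^2\int_{B_r}|\nabla u|^2 .
\]
Let $\zeta(x):=\min\{1,(2-2|x|/r)^+\}$, $\xi:=\zeta(u-p)$, and $\tau\in(0,1]$. Since $|u-\tau\xi|\leq\max(|u|,|p|)$, condition (b) gives $W(u-\tau\xi)\leq\Lambda(W(u)+W(p))$. By minimality,
\[
\int_{B_r}\nabla u\cdot\nabla\xi\leq\frac\tau2\int_{B_r}|\nabla\xi|^2+\frac{4\Lambda}\tau\int_{B_r}W(u).
\]
As $\zeta$ is radial, $\nabla u\cdot\nabla\xi=\zeta|\nabla u|^2+\partial_\nu\zeta\,\partial_\nu u\cdot(u-p)$. Young's inequality then gives
\[
E_{B_{r/2}}(u)\leq C\tau E_{B_r}(u)+\frac{C\Lambda}\tau\Big(\int_{B_r\setminus B_{r/2}}|\partial_\nu u|^2+\int_{B_r}W(u)\Big).
\]
We choose $\tau=\tau(n)$ small, and use \eqref{mono} to obtain
\[
\mathcal E(r/2)\leq\tfrac12\mathcal E(2r)+C\Lambda\big(\mathcal E(2r)-\mathcal E(r/2)\big),
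\]
that is, $\mathcal E(r/2)\leq\frac{C\Lambda+1/2}{C\Lambda+1}\,\mathcal E(2r)$. By iteration, $\mathcal E(r)\leq C(r/R)^\delta\Theta$ for $r\leq R/2$, with $\delta=\delta(n,\Lambda)>0$. We conclude by integrating the first inequality of \eqref{Mp}, and using \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We have $\beta(t)=0$ if and only if $t\geq I_q$. Thus (i) follows from Theorem \ref{th1}, and (ii) from Proposition \ref{prop1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
(i) We use the classical identity
\begin{equation}\label{lat}
J(\min(f,g))+J(\max(f,g))=J(f)+J(g),
\end{equation}
which also underlies \cite[Proposition 2.5]{smy}. By the direct method and Fatou's lemma, the set of minimizers of $J$ in $A_R$ is nonempty and compact in $L^2$. Let $\Psi$ be a minimizer with the largest integral. For every $\rho\in W^{1,2}(B_R;[0,q])$, we have
\begin{equation}\label{sub}
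J(\rho)\leq J(\min(\rho,\Psi))\quad\Longrightarrow\quad\rho\leq\Psi .
\end{equation}
Indeed, $\max(\rho,\Psi)$ is then a minimizer by \eqref{lat}, so it equals $\Psi$.

Applying \eqref{sub} to the other minimizers, we see that $\overline\Psi_R:=\Psi$ is the largest one. If $(q-\Psi)^*$ is the Schwarz symmetrization of $q-\Psi$, then $q-(q-\Psi)^*$ is a minimizer with the same integral as $\Psi$, so it equals $\Psi$. Thus $\Psi(x)=\psi(|x|)$ with $\psi$ nondecreasing. Moreover, $\Psi$ is continuous, being a local minimizer for the scalar potential $V(|p|)$. Finally, let $x_0=0$ and $\rho:=|u|$. Comparing $u$ with $\min(\rho,\Psi)u/\rho$, and using \eqref{polar} and the monotonicity of $W-V$, we get $J(\rho)\leq J(\min(\rho,\Psi))$. Hence $|u|\leq\Psi$.

(ii) For $b\in(0,R]$, let $G(b):=\int_b^Rr^{1-n}\dd r$ and $H(b):=b^{n-1}G(b)$. The function $H$ is concave, since $H''=-(n-1)b^{n-3}R^{2-n}$, and it is constant on no interval. A computation gives $H(nI)=I$ when $R=c_nI$. For $R>c_nI$ we thus have $H(nI)>I$ and $H(R)=0$, so $H(a)=I$ for some $a\in(nI,R)$. Set
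\[
\gamma(s):=\int_0^s\frac{1}{\sqrt{2V}},\qquad y(r):=a^{n-1}\int_a^{\max(r,a)}\tau^{1-n}\dd\tau,\qquad z:=\max(\gamma\circ\psi,y).
\]
In view of (i), we have to prove that $z=y$.

Since $V\circ\gamma^{-1}$ is nondecreasing and left continuous, there is a measure $\mu$ on $[0,I)$ with $V(\gamma^{-1}(t))=\mu([0,t))$. For $f=y$ and $f=z$, Fubini's theorem gives
\[
J\big(\gamma^{-1}(f(|x|))\big)=|\SF^{n-1}|\int_{[0,I)}\mathcal A_t(f)\,\dd\mu(t),\quad\mathcal A_t(f):=\int_{\{f>t\}}(f'^2+1)r^{n-1}\dd r .
\]
By \eqref{lat} and the minimality of $\Psi$,
\begin{equation}\label{layer}
\int\mathcal A_t(z)\,\dd\mu(t)\leq\int\mathcal A_t(y)\,\dd\mu(t).
\end{equation}

Fix $t\in[0,I)$, and let $b_t\leq a_t$ be the left endpoints of the intervals $\{z>t\}$ and $\{y>t\}$. Then $a_t\geq a$, and $I-t=a^{n-1}G(a_t)\leq H(a_t)$. Let
\[
g_t(b):=\frac{(I-t)^2}{G(b)}+\frac{R^n-b^n}n,\quad\text{so that}\quad g_t'(b)=b^{n-1}\Big(\frac{(I-t)^2}{H(b)^2}-1\Big).
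\]
We have $\mathcal A_t(y)=g_t(a_t)$. If $b_t>0$, the Cauchy-Schwarz inequality gives $\mathcal A_t(z)\geq g_t(b_t)$. If $b_t=0$, then $\mathcal A_t(z)\geq R^n/n$. Since $a>nI$,
\[
g_t(a_t)-\frac{R^n}n=(I-t)a^{n-1}-\frac{a_t^n}n\leq a^{n-1}\Big(I-\frac an\Big)<0 .
\]
By concavity, $\{b\leq a_t:H(b)\geq I-t\}$ is an interval ending at $a_t$, on which $g_t$ is strictly decreasing. To the left of this interval $g_t$ increases, so that $g_t\geq g_t(0^+)\geq R^n/n$ there.

Therefore $\mathcal A_t(z)\geq\mathcal A_t(y)$, and equality forces $b_t=a_t$, and $z=y$ on $[a_t,R]$. By \eqref{layer}, equality holds for $\mu$-a.e. $t$. Since $\mu([0,t))>0$ for all $t>0$, it follows that $z=y$ on $[a,R]$, and by monotonicity on $[0,R]$.

To prove optimality, let $W(p)=V(|p|)$ with $V=1$ on $(0,q]$, and let $R=c_nI$ (for $n=2$, cf. \cite[Lemma 3.5]{smy}). The derivative of $b^nG(b)$ is $nH(b)-b$, which is concave, positive near $0$, and zero at $nI$. Thus $b^nG(b)\leq nI^2$, that is, $g_0\geq R^n/n$. It follows that $\min_{A_R}J=|\SF^{n-1}|\mathcal A_0(\gamma\circ\psi)\geq|B_R|$. Since $E_{B_R}(v)\geq J(|v|)$ for every $v$, constant maps of modulus $q$ are local minimizers in $B_R$.
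\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Let $\Phi(p):=\int_0^p\sqrt{2W}$. Assume \eqref{scal}, and let $u$ be a local minimizer in $\Omega\supset\overline{B_R}$. Let $\Psi=\psi(|x|)$ and $\gamma$ be as in the previous proof, for $V:=W|_{[0,q]}$. Comparing $u$ with $\min(u,\Psi)$, and applying \eqref{sub} to $u^+$, we get $u\leq\Psi$.

We now follow the argument of \cite[Lemma 3.4]{smy}. The competitor $\gamma^{-1}\big((\gamma(\psi(r))-r+|x|)^+\big)$ shows that $E_{B_r}(\Psi)\leq|\SF^{n-1}|r^{n-1}\Phi(\psi(r))$. By \eqref{poz},
\[
V(\psi)-\tfrac12\psi'^2\leq\frac nr\Phi(\psi)\leq\frac{n\kappa}rV(\psi)\quad\text{for a.e. }r\in(0,R).
\]
So $\psi'\geq\sqrt{V(\psi)}$ a.e. in $(2n\kappa,R)$. If $\psi(0)>0$, an integration gives $R\leq2n\kappa+\sqrt2\gamma(q)$. Hence $u(0)\leq0$ for larger $R$. The same argument applies to $-u$, with the potential $W(-p)$.

Conversely, suppose for instance that $\int_0^qW^{-1/2}=\infty$, and let $U$ be the inverse of $s\mapsto\int_s^q(2W)^{-1/2}$. Then $U(x_1)$ is positive in $\{x_1>0\}$, and it is a local minimizer, calibrated by $\Phi$. Suppose next that $\kappa=\infty$. Given $R$, choose $p$ with $RW(p)<|\Phi(p)|$, and let $U$ minimize the energy on $(-R,R)$ with $U(\pm R)=p$. Its energy is at most $2RW(p)<2|\Phi(p)|$, so $U$ has no zero. By Fubini's theorem, $U(x_1)$ is a local minimizer in $\{|x_1|<R\}$.
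\end{proof}

We end this section with the example announced in Remark \ref{rem2}.

\begin{lemma}\label{lemex}
Let $m=2$, $q=1$, $w(s)=s^2/2$, and $\omega=1/2$ on $(0,1]$. Then $\beta(t)\leq\sqrt2/t$. However, for some potential satisfying $\mathbf{H_1}$-$\mathbf{H_2}$, there is a local minimizer $U(x_1)$ in $\{x_1>0\}$ with $\limsup_{t\to\infty}\sqrt t\,|U(t)|>0$.
\end{lemma}

\begin{proof}
The bound on $\beta$ follows from $\We(s)\geq s^4/4$. We construct a curve $\Gamma(r)=(r,g(r))$, $0<r\leq1/4$, with $|\Gamma'|=1/|\Gamma|$. This means that $g'=\pm(|\Gamma|^{-2}-1)^{1/2}$, and we are free to switch the sign. On any compact interval, finitely many switches produce a sawtooth solution with $|g|\leq r$ that vanishes at both ends.

For $\epsilon=4^{-k}$, $k\geq2$, we use a sawtooth on $[2\epsilon,4\epsilon]$. As $r$ decreases from $2\epsilon$, we let $g$ rise to $\sqrt\epsilon/4$ and return to $0$. Meanwhile $|\Gamma|\leq\sqrt\epsilon$ and $|g'|\geq\sqrt{15/(16\epsilon)}$, so this happens before $r$ reaches $\epsilon$. We continue with a sawtooth down to $r=\epsilon$.

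Let $W(p):=|p|^2/2$ on the closure of the curve, and $W:=1/2$ elsewhere. As in the proof of Proposition \ref{prop1}, $\Phi(p):=p_1$ satisfies \eqref{cal}. Let $U(t):=\Gamma(r(t))$, where $r'=-|\Gamma(r)|^2$ and $r(0)=1/4$. Crossing $[2\epsilon,4\epsilon]$ takes a time at least $1/(16\epsilon)$. Hence $U$ is defined for all $t\geq0$, and $\sqrt t\,|U(t)|\geq1/16$ at the top of each excursion. Since $e(U)=|U|^2=-r'$, the map $U(x_1)$ is a local minimizer.
\end{proof}

\section{Energy decay for minimizers}\label{sec4}

To prove Lemma \ref{key}, we cut $u$ off to zero across a thin layer. A direct cut-off is too expensive, because a small part of the layer may carry values that are separated from the origin by high barriers of $W$. We therefore first deform the domain, repeatedly and at finer and finer scales, so as to shrink this part. The deformed map only takes values already taken by $u$, so it meets no new barrier.

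The next lemma gives one step of the deformation. The averaging over the center $z$ in its proof is the device of Federer and Fleming \cite{ff}, used for Sobolev maps in \cite{hkl}.

\begin{lemma}\label{infl}
There is $A=A(n)\geq1$ with the following property. Let $P$ be a cube, let $\theta\in(0,\frac12]$, and let $P'$ be the concentric cube whose side is $1-\theta$ times that of $P$. Let $v\in W^{1,2}(P;\overline{B_q})$, and let $F:\overline{B_q}\to[0,\infty)$ be a bounded Borel function. Then there is $\hat v\in W^{1,2}(P;\overline{B_q})$, equal to $v$ on $\partial P$ and to a constant $p$ in $P'$, such that
\begin{gather*}
|P|F(p)\leq A\int_PF(v),\qquad\int_{P\setminus P'}F(\hat v)\leq A\theta\int_PF(v),\\
\int_P|\nabla\hat v|^2\leq\frac A\theta\int_P|\nabla v|^2 .
\end{gather*}
\end{lemma}

\begin{proof}
We may assume that $P=Q_1$. For $z\in Q_{1/2}$, define $\Pi_z:\overline P\to\overline P$ by $\Pi_z=z$ in $P'$, and
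\[
\Pi_z\big((1-\theta+\theta\mu)y\big)=z+\mu(y-z),\qquad y\in\partial P,\ \mu\in[0,1].
\]
This map is $C/\theta$-Lipschitz, and it is the identity on $\partial P$. For $x=(1-\theta+\theta\mu)y$ and $\xi=\Pi_z(x)$, the volume elements satisfy
\[
\dd x\leq\theta\,\dd\mu\,\dd\mathcal H^{n-1}(y),\qquad\dd\xi\geq\tfrac12\mu^{n-1}\dd\mu\,\dd\mathcal H^{n-1}(y),
\]
and $\mu\geq\frac23|\xi-z|_\infty$. Hence, for every Borel function $g\geq0$,
\begin{equation}\label{avg}
\int_{Q_{1/2}}\int_{P\setminus P'}g(\Pi_z(x))\,\dd x\,\dd z\leq C\theta\int_{Q_{1/2}}\int_P\frac{g(\xi)}{|\xi-z|^{n-1}}\,\dd\xi\,\dd z\leq C\theta\int_Pg .
\end{equation}

Fix Borel representatives of $v$ and $\nabla v$, and maps $v_k\in C^\infty(\overline P;\R^m)$ with $\sum_k\|v_k-v\|^2_{W^{1,2}}<\infty$. For a.e. $z$ we have $v_k(z)\to v(z)$, and \eqref{avg} shows that $v_k\circ\Pi_z\to v\circ\Pi_z$ in $W^{1,2}(P)$. For such $z$, the map $\hat v:=v\circ\Pi_z$ has the trace of $v$, equals $p:=v(z)$ in $P'$, and satisfies $|\nabla\hat v|\leq C\theta^{-1}|\nabla v|\circ\Pi_z$ in $P\setminus P'$.

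By \eqref{avg} with $g=F(v)$ and $g=|\nabla v|^2$, the last two inequalities of the lemma hold on average over $z$. So does the first one. By Chebyshev's inequality, all three hold for some $z$, with a larger constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Fix an integer $N=N(n)\geq16A$. Let $K\geq8AN$ be a multiple of $2N$, define $\vartheta\in(0,\frac12]$ by $K^\vartheta=2$, and set $\alpha:=\vartheta/(n+1)$. We shall choose first $K$ and then $\epsilon$. The constants $C$ depend on neither.

\emph{Step 1: normalization.} We replace $u$ by $u(y+r\,\cdot)/(r\sqrt\lambda)$, $q$ by $q/(r\sqrt\lambda)$, and each $f\in\{W,w,\omega\}$ by $f(r\sqrt\lambda\,\cdot)/\lambda$. This reduces the lemma to the case $y=0$, $r=\lambda=1$. So $E_{Q_2}(u)\leq1$ and $\ell(1)\leq\epsilon$. Since $w\leq W(p)$ on $[0,|p|]$, the last inequality implies
\begin{equation}\label{small}
\int_0^{|p|}\sqrt{1+\omega}\leq\epsilon(1+W(p))^{1+\alpha},\qquad\forall p\in\overline{B_q}.
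\end{equation}
Let
\[
F(p):=W(p)+(1+|p|)^{2+2/n}\geq1+W(p).
\]
On at least half of $Q_2$ we have $W(u)\leq1$, and thus $|u|\leq4$ by \eqref{small}. The Sobolev-Poincar\'e inequality for $|u|$ gives $\int_{Q_2}F(u)\leq C$.

\emph{Step 2: the deformation.} Let $\delta_i:=K^{-i}$. An \emph{$i$-cube} is a cube of side $\delta_i$ with vertices in $\delta_i\mathbb Z^n$. An \emph{$i$-layer} is a set $\{c<|x|_\infty<c+\delta_i\}$ with $c\in\delta_i\mathbb N$. It is a union of $i$-cubes (null sets are ignored from now on).

We construct nested $i$-layers $S_i=\{a_i<|x|_\infty<a_i+\delta_i\}$, nested sets $U_i\subset S_i$ that are unions of $(i+1)$-cubes, and maps $v_i\in W^{1,2}(Q_2;\overline{B_q})$. We start with $U_0=S_0=\{1<|x|_\infty<2\}$ and $v_0=u$, and we write
\[
f_i:=\delta_i^{-1}\int_{U_i}F(v_i),\qquad g_i:=\delta_i^{-1}\int_{U_i}|\nabla v_i|^2 .
\]
The layer $S_i$ consists of $K$ layers $S$ of the next generation. Each of the inequalities
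\[
\int_{U_i\cap S}F(v_i)\leq4\delta_{i+1}f_i,\qquad\int_{U_i\cap S}|\nabla v_i|^2\leq4\delta_{i+1}g_i
\]
fails for fewer than $K/4$ of them. We choose as $S_{i+1}$ one that satisfies both, and that is \emph{not the innermost one}.

Let $\mathcal P_{i+1}$ be the family of $(i+1)$-cubes contained in $U_i\cap S_{i+1}$. In each $P\in\mathcal P_{i+1}$, we replace $v_i$ by the map of Lemma \ref{infl} with $\theta=1/N$, which equals a constant $p_P$ in $P'$. This defines $v_{i+1}$. We set $U_{i+1}:=\bigcup_{P\in\mathcal P_{i+1}}(P\setminus P')$, which is a union of $(i+2)$-cubes because $2N$ divides $K$. Lemma \ref{infl} gives
\[
f_{i+1}\leq\frac{4A}Nf_i\leq\frac{f_i}4,\qquad g_{i+1}\leq4ANg_i,\qquad\sum_{P\in\mathcal P_{i+1}}\delta_{i+1}^{n-1}F(p_P)\leq4Af_i .
\]
Since $f_0\leq C$ and $g_0\leq2$, we obtain for $i\geq1$:
\begin{equation}\label{fg}
f_i+\sum_{P\in\mathcal P_i}\delta_i^{n-1}F(p_P)\leq C4^{-i},\qquad g_i\leq2(4AN)^i .
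\end{equation}

We stop at an arbitrary stage $j\geq2$, and set $v:=v_j$. Then $v=u$ outside $S_1$, and $S_1$ is the disjoint union of the following sets:
\begin{itemize}
\item the cubes $P'$, for $P\in\mathcal P_i$ and $1\leq i\leq j$, where $v=p_P$,
\item the sets $U_i\setminus S_{i+1}$, for $1\leq i<j$, where $v=v_i$,
\item the set $U_j$.
\end{itemize}
By \eqref{fg} and $K\geq8AN$,
\begin{equation}\label{defc}
\int_{S_1}\big(|\nabla v|^2+W(v)\big)\leq\sum_{i\geq1}K^{-i}\big(2(4AN)^i+C4^{-i}\big)\leq\frac CK .
\end{equation}
Let $a:=a_j+\delta_j$. Since the innermost layer was never chosen,
\begin{equation}\label{gap}
a_i+\delta_{i+1}\leq a\leq a_i+\delta_i,\qquad1\leq i\leq j .
\end{equation}

\emph{Step 3: the cut-off.} We shall push the values of $v$ towards the origin with the speed
\[
b(s):=\sqrt{\omega(s)}+nK^2(1+s)^{1+1/n}.
\]
The function $\gamma(s):=\int_0^s1/b$ is bi-Lipschitz on $[0,q]$, and $\gamma(q)\leq K^{-2}=\delta_2$. For $t\geq0$, set
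\[
\phi(t,s):=\gamma^{-1}\big((\gamma(s)-t)^+\big),\qquad G(t,s):=\begin{cases}b(\phi(t,s))^2&\text{if }t<\gamma(s),\\0&\text{otherwise.}\end{cases}
\]
Let $t(x):=(a-|x|_\infty)^+$, $\rho:=|v|$, $\tilde\rho:=\phi(t,\rho)$, and $\tilde v:=\tilde\rho\,v/\rho$. By \eqref{gap}, $\tilde v=0$ in $Q_{a_1}\supset Q_1$, and $\tilde v=u$ outside $Q_{a_1+\delta_1}$. Also, $\tilde v=v$ outside $Q_a$.

Almost everywhere on $\{\tilde\rho>0\}$ we have $\nabla\tilde\rho=b(\tilde\rho)\big(\nabla\rho/b(\rho)-\nabla t\big)$. Since $b$ is nondecreasing, $|\nabla\tilde\rho|\leq|\nabla\rho|+\sqrt{G(t,\rho)}$. By $\mathbf{H_2}$, $W(\tilde v)\leq W(v)+G(t,\rho)$. Together with \eqref{polar}, these inequalities give
\[
e(\tilde v)\leq|\nabla v|^2+W(v)+2G(t,\rho)\quad\text{in }Q_a .
\]
By the minimality of $u$ and \eqref{defc},
\begin{equation}\label{main}
E_{Q_1}(u)\leq E_{S_1}(\tilde v)\leq\frac CK+2\int_{S_1\cap Q_a}G(t,\rho).
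\end{equation}

\emph{Step 4: bounds for $G$.} Let $\nu:=1/(2n+2)$ and $s=|p|$. By \eqref{small}, both $\int_0^s\sqrt\omega$ and $s$ are at most $\epsilon F(p)^{1+\alpha}$. Moreover, $(1+s)^{2+1/n}\leq F(p)^{1-\nu}$, so that
\[
s(1+s)^{1+1/n}\leq s^\nu(1+s)^{2+1/n}\leq\epsilon^\nu F(p)^{1+\alpha}.
\]
We set $\epsilon':=\epsilon+nK^2\epsilon^\nu$, and take $\epsilon$ so small that $\epsilon'\leq1$. The change of variable $t\mapsto\phi(t,s)$ gives
\begin{equation}\label{G1}
\int_0^\infty G(t,s)\,\dd t=\int_0^sb\leq\epsilon'F(p)^{1+\alpha},\qquad\int_0^\infty\sqrt{G(t,s)}\,\dd t=s .
\end{equation}
Since $G$ is nonincreasing in $t$, we deduce that
\[
G(t,s)\leq\frac{\epsilon'F(p)^{1+\alpha}}t,\qquad G(t,s)\leq\frac{s^2}{t^2}\leq\frac{F(p)^{n/(n+1)}}{t^2}.
\]
We take the geometric mean of these bounds with weights $1-\vartheta$ and $\vartheta$. As $(1-\vartheta)(1+\alpha)+\vartheta n/(n+1)=1-\alpha\vartheta$ and $F\geq1$, this gives
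\begin{equation}\label{G2}
G(t,|p|)\leq\sqrt{\epsilon'}\,F(p)\,t^{-1-\vartheta}.
\end{equation}

\emph{Step 5: conclusion.} We estimate the integral in \eqref{main} on the three kinds of sets listed in Step 2.

Let $P\in\mathcal P_i$. By \eqref{fg}, $F(p_P)^\alpha\leq CK^{i(n-1)\alpha}\leq C2^i$. Each level set of $|x|_\infty$ meets $P$ in a set of area at most $2n\delta_i^{n-1}$. Thus the coarea formula, \eqref{G1} and \eqref{fg} give
\[
\sum_{P\in\mathcal P_i}\int_{P'\cap Q_a}G(t,\rho)\leq2n\epsilon'\sum_{P\in\mathcal P_i}\delta_i^{n-1}F(p_P)^{1+\alpha}\leq C\epsilon'2^{-i}.
\]
Next, let $1\leq i<j$. On $(U_i\setminus S_{i+1})\cap Q_a$, \eqref{gap} gives $|x|_\infty\leq a_{i+1}$, and then $t\geq\delta_{i+2}$. By \eqref{G2} and \eqref{fg},
\[
\int_{(U_i\setminus S_{i+1})\cap Q_a}G(t,\rho)\leq\sqrt{\epsilon'}\,\delta_{i+2}^{-1-\vartheta}\delta_if_i=\sqrt{\epsilon'}K^22^{i+2}f_i\leq CK^2\sqrt{\epsilon'}\,2^{-i}.
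\]
Finally, the integral over $U_j$ is at most $b(q)^2|S_j|$, which tends to $0$ as $j\to\infty$. Summing over $i$ and letting $j\to\infty$ in \eqref{main}, we find
\[
E_{Q_1}(u)\leq\frac CK+CK^2\sqrt{\epsilon'} .
\]
We choose $K$ so that the first term is at most $\eta/2$, and then $\epsilon$ so that the second term is at most $\eta/2$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{af}
Alikakos, N. D., Fusco, G.: A maximum principle for systems with variational structure and an application to standing waves. J. Eur. Math. Soc. \textbf{17}, 1547--1567 (2015)

\bibitem{book}
Alikakos, N. D., Fusco, G., Smyrnelis, P.: Elliptic systems of phase transition type. Progress in Nonlinear Differential Equations and Their Applications \textbf{91}, Birkh\"auser (2018)

\bibitem{agz}
Alikakos, N. D., Gazoulis, D., Zarnescu, A.: Entire minimizers of Allen-Cahn systems with sub-quadratic potentials. arXiv:2106.07274

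\bibitem{aks}
Allen, M., Kriventsov, D., Shahgholian, H.: The free boundary for semilinear problems with highly oscillating singular terms. arXiv:2405.10418

\bibitem{benilan}
B\'enilan, P., Brezis, H., Crandall, M.: A semilinear equation in $L^1(\R^N)$. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2}, 523--555 (1975)

\bibitem{dv}
D\'iaz, J. I., V\'eron, L.: Local vanishing properties of solutions of elliptic and parabolic quasilinear equations. Trans. Amer. Math. Soc. \textbf{290}, 787--814 (1985)

\bibitem{ff}
Federer, H., Fleming, W. H.: Normal and integral currents. Ann. of Math. \textbf{72}, 458--520 (1960)

\bibitem{hkl}
Hardt, R., Kinderlehrer, D., Lin, F.-H.: Stable defects of minimizers of constrained variational principles. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5}, 297--322 (1988)

\bibitem{pucci}
Pucci, P., Serrin, J.: The maximum principle. Progress in Nonlinear Differential Equations and Their Applications \textbf{73}, Birkh\"auser (2007)

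\bibitem{smy}
Smyrnelis, P.: A comparison principle for vector valued minimizers of semilinear elliptic energy, with application to dead cores. arXiv:2102.13072 (2021)

\bibitem{vaz}
V\'azquez, J. L.: A strong maximum principle for some quasilinear elliptic equations. Appl. Math. Optim. \textbf{12}, 191--202 (1984)

\end{thebibliography}
\end{document}
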